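\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\imn}{\mathbf{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ah}{\widehat{\mathcal{A}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bil}[2]{\langle #1|#2\rangle}
\newcommand{\vac}{|0\rangle}
\newcommand{\wdt}[1]{\widetilde{#1}}

\begin{document}

\title[Frobenius manifolds and $W$-algebras]{Frobenius manifolds from classical $W$-algebras for all quasi-Coxeter classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

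\begin{abstract}
Every quasi-Coxeter conjugacy class in the Weyl group of a simple Lie algebra, regular or not, gives an algebraic Frobenius manifold by Dirac reduction of a classical $W$-algebra. The manifold is a subvariety of the Slodowy slice at a nilpotent element of semisimple type, which need not be distinguished. After a correction of the constraints, the reduced brackets form a linear pencil to all orders. This pencil is of topological type when the Lie algebra is simply laced.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The tangent spaces of a \textbf{Frobenius manifold} are commutative associative algebras with a unit and an invariant flat metric. In flat coordinates $t^1,\dots,t^r$ the structure constants are the third derivatives of a potential $\mathbb F$ \cite{Du}. We consider potentials satisfying
\[
\sum_i d_i t^i\partial_{t^i}\mathbb F=(3-d)\mathbb F,
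\]
with degree one in the direction of the unit. The numbers $d_i$ are the \textbf{degrees} and $d$ is the \textbf{charge}. The manifold is \textbf{algebraic} if $\mathbb F$ is an algebraic function. Dubrovin conjectured that irreducible semisimple algebraic Frobenius manifolds with positive degrees correspond to quasi-Coxeter classes in finite Coxeter groups (see \cite{Du2,D08}). An element of a Coxeter group of rank $r$ is \textbf{quasi-Coxeter} if it is a product of $r$ reflections which generate the group.

For Weyl groups one tries to obtain these manifolds from classical $W$-algebras. Pavlyk \cite{Pav} treated the class $D_4(a_1)$, and Dinar \cite{D08} an example of type $F_4$. In \cite{D11} Dinar found the manifolds of the classes $E_r(a_1)$ inside subregular Slodowy slices, and asked for a uniform construction covering all quasi-Coxeter classes in Weyl groups. The most general result in this direction that we know is \cite{D21}, which covers the regular cuspidal classes.

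All these constructions use an opposite Cartan subalgebra, which exists only when the class is \textbf{regular}, that is, has an eigenvector lying on no mirror. They leave out an infinite family in type $D$ and four exceptional classes. The theorem of \cite{D11} is also stated for $D_r(a_1)$ with $r$ even. For $r>4$, however, this class is not regular, since its order $2r-4$ divides neither $r$ nor $2r-2$, and it does not appear in \cite{D21}. An example for $D_5(a_1)$ is announced in \cite{D11} without details. In type $D$, Frobenius manifolds with the expected degrees are known by other methods \cite{Zuo,WX}.

In this work we remove the regularity assumption. Let $\g$ be a complex simple Lie algebra of rank $r$, with Cartan subalgebra $\h$ and Weyl group $W$. Normalize the invariant form $\bil{.}{.}$ so that long roots have square length $2$. Let $w\in W$ be quasi-Coxeter, with eigenvalues $\exp 2\pi\imn\theta_j$, where $0<\theta_1\le\dots\le\theta_r<1$. The characteristic polynomial of $w$ is rational, so $\theta_1=1/m$ for an integer $m$. We put
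\[
\kappa=m-1,\qquad \eta_j=m\theta_j .
\]
For an $sl_2$-triple $\{e,h,f\}$, let $\g_j$ be the eigenspace of $\frac12\ad h$ with eigenvalue $j$. The largest such $j$ is the \textbf{depth} of $e$. Suppose the depth is $\kappa$ and $0\ne K\in\g_{-\kappa}$. Then $e+K$ is called a \textbf{cyclic element}, and $e$ is of \textbf{semisimple type} if some cyclic element is semisimple \cite{EKV}. The loop space of the \textbf{Slodowy slice} $Q=e+\g^f$ carries the classical $W$-algebra $P^Q$. Translating it by $\lambda K$ gives the Drinfeld--Sokolov pencil $P^Q_\lambda$.

\begin{thm}\label{main}
Let $w$ be any quasi-Coxeter element of $W$, and let $v\in\h$ be any eigenvector of $w$ with eigenvalue $\exp\frac{2\pi\imn}{\kappa+1}$.
\begin{enumerate}
\item There is a nilpotent element $e$ of depth $\kappa$ with a cyclic element $e+K$ conjugate to $v$.
\item The slice $Q$ contains an irreducible subvariety $N$ of dimension $r$ with the following property. The Dirac reduction of $P^Q_\lambda$ to the loop space of $N$ has a dispersionless limit, which makes a dense open subset of $N$ a semisimple algebraic Frobenius manifold with
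\[
\text{charge }\ \frac{\kappa-1}{\kappa+1}\qquad\text{and degrees }\ \frac{\eta_j+1}{\kappa+1},\quad j=1,\dots,r .
\]
As functions of $\lambda$, the flat coordinates of its pencil of metrics have monodromy group $W$, with monodromy $w$ at infinity.
\item Near a generic point of $N$, the constraints can be corrected by terms containing $x$-derivatives so that the Dirac reduction is linear in $\lambda$ to all orders. The central invariants of this pencil are $\bil{\alpha_i^\vee}{\alpha_i^\vee}/48$, where $w=s_{\alpha_1}\cdots s_{\alpha_r}$.
\end{enumerate}
If $\g$ is simply laced, then (2) and (3) hold for every pair $(e,K)$ as in (1), and the pencil in (3) is Miura equivalent to that of the Dubrovin--Zhang hierarchy of $N$.
\end{thm}

The table lists the non-regular quasi-Coxeter classes, in the notation of \cite{Car}. In the first row $a=r-k-1$ and $b=k+1$, with $a>b\ge2$. In each case $e$ is a regular nilpotent element of the indicated proper Levi subalgebra. Thus for $D_r(a_1)$ with $r>4$ we use the partition $[2r-3,1,1,1]$ in place of the subregular one.
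\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$w$ & $\kappa+1$ & Levi & the numbers $\eta_j$\\ \hline
$D_r(a_k)$ & $2a$ & $D_{a+1}$ & $1,3,\dots,2a-1;\ \frac ab,\frac{3a}b,\dots,\frac{(2b-1)a}b$\\
$E_7(a_2)$ & $12$ & $E_6$ & $1,2,5,6,7,10,11$\\
$E_7(a_3)$ & $10$ & $D_6$ & $1,\frac53,3,5,7,\frac{25}3,9$\\
$E_8(a_4)$ & $18$ & $E_7$ & $1,3,5,7,11,13,15,17$\\
$E_8(a_7)$ & $12$ & $E_6$ & $1,2,2,5,7,10,10,11$\\ \hline
\end{tabular}
\end{center}
The theorem also applies to the non-regular eigenvectors of regular classes, which the earlier constructions exclude. The proof has four steps.
\begin{enumerate}
\item We replace the opposite Cartan subalgebra by the Heisenberg subalgebra of $w$. By a theorem of Kac and Peterson it acts irreducibly on the basic representation, and this produces $e$ and $K$.
\item From a Galois cover of the $\lambda$-line with group $W$ and $r$ finite branch points we construct a polynomial Lax matrix. Irreducibility is used a second time to bring it to the form $q+\lambda K$ with $q\in Q$. These points $q$ sweep out $N$.
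\item We deform the Lax matrix to an operator which has a simple normal form near every value of $\lambda$.
\item The normal forms show that the Dirac reduction has no poles in $\lambda$ and grows linearly, so it is a pencil. They also give its leading term and its central invariants.
\end{enumerate}
Several ingredients come from earlier work. The computation of the metric follows Dubrovin's treatment of Hurwitz spaces \cite{Du}. The Lax matrix solves a Riemann--Hilbert problem of the kind studied in \cite{Kor}. The passage from the basic representation to Lax operators by Birkhoff factorization is used in \cite{HM}. Central invariants are computed from the determinant of the symbol, as in \cite{DLZ08,LPR}. For some non-regular nilpotent elements of small rank they were found in \cite{D23}.

\section{Preliminaries}

\subsection{Frobenius manifolds}
We use the following criterion.

\begin{thm}[{\cite[Lecture 3]{Du}}]\label{egorov}
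Let $\eta=\sum_i f_i(u)\,du_i^2$ be a flat metric, and put $\partial_i=\partial/\partial u_i$. Suppose that $\sum_i f_i\,du_i$ is closed, that $\sum_j\partial_jf_i=0$, and that $\sum_j u_j\partial_jf_i=-d\cdot f_i$. Then $\eta$, the product $\partial_i\circ\partial_j=\delta_{ij}\partial_i$ and the Euler field $\sum_i u_i\partial_i$ define a semisimple Frobenius manifold of charge $d$. Its flat pencil of contravariant metrics is $\diag\big((u_i-\lambda)/f_i\big)$.
\end{thm}

\subsection{Local Poisson brackets}
Let $U$ be a polydisc with coordinates $u_1,\dots,u_r$, and write $\partial=\partial_x$. The \textbf{weight} of a differential polynomial is the number of $x$-derivatives in it. It replaces the power of the usual parameter $\epsilon$. Let $\A_k$ be the space of differential polynomials of weight $k$ with holomorphic coefficients, and let $\Ah=\prod_{k\ge0}\A_k$.

An operator of weight $d$ is a series $\sum_{k\ge0}a_k\partial^{d-k}$ with $a_k\in\A_k$. We allow infinite sums of such operators, with weights bounded below. A square matrix of operators is invertible if the coefficient $a_0$ of its term of lowest weight is invertible. The adjoint is denoted by $\dagger$, and the Fr\'echet derivative of $q\in\Ah^{\,n}$ by $J_q$.

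A local Poisson bracket is given by a matrix differential operator $P$. If its term of weight zero vanishes, the term $g^{ij}\partial+\cdots$ of weight one is its \textbf{dispersionless limit}.

\subsubsection{\textbf{Dirac reduction}}
Let $P$ be a local Poisson operator on the loop space of a manifold $M$. Let $q=q_0(u)+q_1+q_2+\cdots$, where $q_0:U\to M$ is an embedding and $q_k$ has weight $k$. A Miura transformation takes the image of $q$ to the loop space of $q_0(U)$.

Suppose that the term of weight zero of $P$ is nondegenerate on the conormal bundle of $q_0(U)$. Then the block of $P$ formed by the constraints is invertible. Its Schur complement is a local Poisson operator $P_{\rm red}$, the \textbf{Dirac reduction} along $q$ \cite{D08,D14}. If $P$ is invertible along $q$, the formula for the inverse of a block matrix gives
\begin{equation}\label{dirac}
P_{\rm red}^{-1}=J_q^\dagger P^{-1}J_q .
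\end{equation}

\subsubsection{\textbf{Central invariants}}
The symbol $\sigma(P)$ of a differential operator is obtained by setting the derivatives of $u$ to zero and replacing $\partial$ by $\xi$. It is multiplicative. Let $P_\lambda=P_2-\lambda P_1$ be a Poisson pencil whose dispersionless limit has the metric $\diag((u_i-\lambda)/f_i)$. The roots of $\det\sigma(P_\lambda)=0$ have the form
\begin{equation}\label{central}
\lambda_i=u_i+\frac{3c_i}{f_i}\,\xi^2+\cdots,
\end{equation}
and the $c_i$ are the \textbf{central invariants} \cite{DLZ08,LPR}. Two such pencils with the same dispersionless limit and the same central invariants are Miura equivalent \cite{DLZ06}. The Dubrovin--Zhang hierarchy of a semisimple Frobenius manifold has a local Poisson pencil with all $c_i=1/24$ \cite{LWZ}.

\section{Nilpotent elements of semisimple type}

\subsection{The Heisenberg subalgebra}
Let $G$ be the simply connected group of $\g$. Fix reflections $s_i=s_{\alpha_i}$ which generate $W$ and satisfy $w=s_1\cdots s_r$. If $\g$ is not simply laced, then $w$ is a Coxeter element or lies in the class $F_4(a_1)$, and we take the roots of its Carter diagram \cite{Car}.

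Choose $sl_2$-triples $\{E_i,\alpha_i^\vee,F_i\}$, with homomorphisms $\iota_i:SL_2\to G$, and put
\[
n_i=\iota_i\begin{pmatrix}0&-\imn\\-\imn&0\end{pmatrix},\qquad n=n_1\cdots n_r .
\]
We scale $E_i$ and $F_i$ so that the lifts $n_i$ of $s_i$ lie in the finite Tits extension of $W$.

If $\g$ is simply laced, put $\wdt\g=\g$. Otherwise realize $\g$ as the fixed subalgebra of a diagram automorphism of a simply laced algebra $\wdt\g$:
\[
B_r\subset D_{r+1},\qquad C_r\subset A_{2r-1},\qquad F_4\subset E_6,\qquad G_2\subset D_4 .
\]
Let $\wdt\h$ be the centralizer of $\h$ in $\wdt\g$. Each $\iota_i$ is diagonal in a product of $l_i$ commuting root subgroups of $\wdt\g$. So $s_i$ acts on $\wdt\h$ as a product of $l_i$ commuting reflections.

\begin{lem}\label{unfold}
We have $\sum_i l_i=\dim\wdt\h$. On $\wdt\h$, the determinant of $1-w$ equals that of the Cartan matrix of $\wdt\g$, and the least exponent $\theta$ of $w$ is $1/m$.
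\end{lem}
\begin{proof}
In the simply laced case the $\alpha_i$ form a basis of the root lattice, and $\det(1-w)=\det\bil{\alpha_i}{\alpha_j}$. In the other cases a Coxeter element of $\g$ is a Coxeter element of $\wdt\g$ of the same order.

The diagram of $F_4(a_1)$ has two long and two short roots, and the characteristic polynomial on $\h$ is $(t^2-t+1)^2$. On the complement of $\h$ in $\wdt\h$ the group $W$ acts as $S_3$, and long reflections act trivially. So $w$ acts there as a rotation of order three, and $\det(1-w)=3$.
\end{proof}

Let $F=\C((\lambda^{-1}))$. Let $\ft$ be the space of series $\sum_\nu\lambda^\nu a_\nu$, with $\nu$ bounded above, such that $a_\nu\in\h$ and $wa_\nu=e^{2\pi\imn\nu}a_\nu$. No integer $\nu$ occurs. Let $\ft^+$ and $\ft^-$ be the parts with $\nu>0$ and $\nu<0$. Define $\wdt\ft$ and $\wdt\ft^\pm$ in the same way from $\wdt\h$.

Write $n=\gamma\, e^{2\pi\imn\rho}\gamma^{-1}$ with $\gamma\in G$ and $\rho$ in the closed fundamental alcove of $\g$. This alcove lies in that of $\wdt\g$. Put
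\[
Y_\infty=\lambda^{-\rho}\gamma^{-1}.
\]
Through $\Ad Y_\infty$ we regard $\ft$ and $\wdt\ft$ as Cartan subalgebras of $\g(F)$ and $\wdt\g(F)$. If $[\rho,X]=jX$, we give $\lambda^kX$ the $\rho$-degree $k+j$. Then $\lambda^\nu a_\nu$ has $\rho$-degree $\nu$.

Let $V$ be the basic representation of the central extension of $\wdt\g(F)$. It is generated by a vector $\vac$ annihilated by $\wdt\g[[\lambda^{-1}]]$, and $G(F)$ acts on it projectively \cite{LS}. The preimage of $\wdt\ft$ in the central extension is the \textbf{Heisenberg subalgebra} of $w$.

\begin{thm}[\cite{KP}]\label{kp}
If $\det(1-w)$ on $\wdt\h$ equals the determinant of the Cartan matrix of $\wdt\g$, then $V$ is irreducible under the Heisenberg subalgebra of $w$.
\end{thm}

By Lemma \ref{unfold} this applies to our $w$.

\subsection{The cyclic element}
Given a triple $\{e,h,f\}$ of depth $\kappa$, we define the \textbf{degree} of $\lambda^kX$, for $X\in\g_j$, to be $km+j$. Thus $\lambda\g[\lambda]$ has degrees $\ge1$, and $\lambda^{-1}\g[[\lambda^{-1}]]$ has degrees $\le-1$.

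\begin{prop}\label{cyclic}
We can choose $\gamma$, a triple $\{e,h,f\}$ of depth $\kappa$ and $K\in\g_{-\kappa}$ such that
\begin{equation}\label{star}
\Ad Y_\infty(\lambda^{1/m}v)=\Lambda:=e+\lambda K,\qquad \ft^-\text{ has degrees}\le0,\qquad \wdt\ft^-\subset\wdt\g[[\lambda^{-1}]] .
\end{equation}
In particular $e+K$ is conjugate to $v$.
\end{prop}
\begin{proof}
The $\rho$-degrees in $\lambda\wdt\g[\lambda]$ are nonnegative. This gives the last inclusion, so $\wdt\ft^-$ annihilates $\vac$. By Theorem \ref{kp}, $V$ is generated from $\vac$ by $\wdt\ft^+$. Hence a homogeneous vector not proportional to $\vac$ has $\rho$-degree at least $1/m$. Apply this to the nonzero vector $\lambda X\vac$, where $X$ is a lowest root vector. It follows that
\begin{equation}\label{range}
\text{the eigenvalues of }\ad(m\rho)\text{ on }\g\text{ lie in }[-\kappa,\kappa].
\end{equation}
The element $\Ad Y_\infty(\lambda^{1/m}v)$ has $\rho$-degree $1/m$. By \eqref{range} it equals $e+\lambda K$, where $e$ and $K$ have $m\rho$-eigenvalues $1$ and $-\kappa$. The sum $e+K=\Ad\gamma^{-1}(v)$ is semisimple and nonzero, so $e\neq0$.

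Complete $e$ to a triple with $[\rho,h]=0$ and $[m\rho,f]=-f$. Then $z=m\rho-h/2$ commutes with the triple. On a $z$-homogeneous irreducible $sl_2$-module of dimension $2j+1$, the eigenvalues of $m\rho$ span an interval of length $2j$. So $j\le\kappa$ by \eqref{range}, and the depth of $e$ is at most $\kappa$.

It follows that the eigenvalues of $z$ on the $(-\kappa)$-eigenspace of $m\rho$ are nonpositive. Therefore $\exp(s\ad z)(e+K)$ tends to $e+K_0$ as $s\to+\infty$, where $K_0\in\g_{-\kappa}$ is the component of $K$ commuting with $z$. Let $G_\rho$ be the centralizer of $\rho$. By \eqref{range} it is the identity component of the centralizer of $e^{2\pi\imn\rho}$. The $G_\rho$-orbit of a semisimple eigenvector of $\Ad e^{2\pi\imn\rho}$ is closed \cite{Vin}. So $e+K_0$ is $G_\rho$-conjugate to $e+K$. After multiplying $\gamma$ on the right by an element of $G_\rho$ we have $K=K_0$. This element is nonzero because $e+K$ is not nilpotent, so the depth is exactly $\kappa$.

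Finally let $Z=Z_0+Z_1\lambda^{-1}+\cdots\in\ft^-$, and let $X$ be the component of $Z_0$ in $\g_j$ for some $j>0$. The equation $[\Lambda,Z]=0$ gives $[K,Z_0]=0$ and $[e,Z_0]=-[K,Z_1]\in\g_{\le0}$. Hence $[K,X]=[e,X]=0$. Since $[f,K]=0$, we get
\[
[e+K,[f,X]]=[h,X]=2jX .
\]
So $X$ lies in both the kernel and the image of the semisimple operator $\ad(e+K)$, and $X=0$.
\end{proof}

\begin{lem}\label{anypair}
Let $\g$ be simply laced. Let $e'$ have depth $\kappa$ and a cyclic element $e'+K'$ conjugate to $v$. Then \eqref{star} holds for $(e',K')$ after multiplying $Y_\infty$ on the left by an element of $G(F)$.
\end{lem}
\begin{proof}
Over $\overline F$, the elements $\Lambda$ and $\Lambda'=e'+\lambda K'$ are both conjugate to $\lambda^{1/m}v$. The centralizer of $\Lambda'$ is a connected reductive group $L$, and $H^1(F,L)$ is trivial \cite{St}. So an element of $G(F)$ takes $\Lambda$ to $\Lambda'$.

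The centralizer of $\Lambda$ is graded by the $\rho$-degree, and its negative part lies in an Iwahori subalgebra. Hence the image of $\ft^-$ lies in an Iwahori subalgebra of $\operatorname{Lie}L$. The elements of $\operatorname{Lie}L$ whose degrees for $e'$ are $\le0$ form a parahoric subalgebra. All Iwahori subalgebras are conjugate under $L(F)$ \cite{BT}, so we can move $\ft^-$ into this one without changing $\Lambda'$.
\end{proof}

From now on we use only \eqref{star} and Theorem \ref{kp}. The latter is unaffected by conjugation under $G(F)$.

\section{Drinfeld--Sokolov reduction}

We give the loop space of $\g$ the Poisson operator $-(\partial+\ad q)$. The \textbf{classical $W$-algebra} $P^Q$ is its Drinfeld--Sokolov reduction, which coincides with its Dirac reduction to $Q$ \cite{Bal,D14}. Since $K\in\g^f$, we can put $P^Q_\lambda(q)=P^Q(q+\lambda K)$. This operator is linear in $\lambda$ \cite{D14}.

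We recall the gauge fixing. We have $\g_{\le0}=\g^f\oplus[e,\g_{\le-1}]$ and $[K,\g_{<0}]=0$. Hence every operator in $\partial+\Lambda+\g_{\le0}\otimes\Ah$ is taken into $\partial+\Lambda+\g^f\otimes\Ah$ by a gauge transformation in $\exp(\g_{\le-1}\otimes\Ah)$, which does not depend on $\lambda$.

\subsection{Cameral covers}
Let $u_1,\dots,u_r$ be distinct points of $\C$. Choose simple loops around them whose product is a large counterclockwise circle. Assigning $s_i$ to the $i$th loop defines a Galois cover $C_u\to\mathbb P^1$ with group $W$ and monodromy $w$ at infinity.

A \textbf{section} is a $W$-equivariant meromorphic map $C_u\to\h$, regarded as a multivalued function of $\lambda$. We identify it with its expansion at infinity, which lies in $\ft$. Let $\fa_u$ be the space of sections with no poles over $\C$. Near $u_i$ such a section has the form
\begin{equation}\label{local}
\psi=\psi^\perp(\lambda)+b(\lambda)\sqrt{\lambda-u_i}\;\alpha_i^\vee ,
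\end{equation}
where $\psi^\perp\in\ker\alpha_i$ and $b$ are holomorphic. Define $\wdt\fa_u$ in the same way from $\wdt\h$.

\begin{lem}\label{ML}
We have $\ft=\fa_u\oplus\ft^-$ and $\wdt\ft=\wdt\fa_u\oplus\wdt\ft^-$. The section with a given component in $\ft^+$ depends algebraically on $u$.
\end{lem}
\begin{proof}
The $W$-module $\h$ is a summand of $\wdt\h$, so we consider $\wdt\h$. The kernel and cokernel of $\wdt\fa_u\to\wdt\ft/\wdt\ft^-$ are the $W$-invariants in $H^0(C_u,\mathcal O)\otimes\wdt\h$ and in $H^1(C_u,\mathcal O)\otimes\wdt\h$. The first space is zero. The second is a quotient of $H^1(C_u,\wdt\h)^W$.

Put $\wdt r=\dim\wdt\h$. The Euler characteristic of $H^*(C_u,\wdt\h)^W$ is
\[
(1-r)\wdt r+\sum_i(\wdt r-l_i)=0,
\]
by Lemma \ref{unfold} and because $w$ fixes no nonzero vector. The groups in degrees $0$ and $2$ vanish, so the group in degree $1$ vanishes too. The last assertion follows by base change, since the curves $C_u$ form an algebraic family over a finite cover of the configuration space.
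\end{proof}

Let $\varphi(u,\lambda)\in\fa_u$ be the unique section in $\lambda^{1/m}v+\ft^-$. Near $u_i$ put
\[
y_i=\tfrac12\alpha_i(\varphi),\qquad y_i^2=k_i(u)(\lambda-u_i)+\cdots,\qquad f_i=\tfrac14\bil{\alpha_i^\vee}{\alpha_i^\vee}\,k_i .
\]

\begin{prop}\label{metric}
None of the functions $f_i$ vanishes identically, and
\begin{equation}\label{gram}
\bil{\partial_i\varphi}{\partial_j\varphi}=\frac{\delta_{ij}f_i}{\lambda-u_i}.
\end{equation}
\end{prop}
\begin{proof}
The section $\partial_i\varphi$ lies in $\ft^-$. By \eqref{local} its only finite pole is at $u_i$, with polar part $-\frac12\sqrt{k_i}\,(\lambda-u_i)^{-1/2}\alpha_i^\vee$. So the left side of \eqref{gram} is a rational function of $\lambda$ which vanishes at infinity. For $i\ne j$ it has no poles, again by \eqref{local}. For $i=j$ it has the stated pole. This proves \eqref{gram}.

Suppose $k_i\equiv0$. Then $\partial_i\varphi\in\fa_u\cap\ft^-=0$. So $y_i^2$ is independent of $u_i$ and vanishes at $\lambda=u_i$, which forces $y_i\equiv0$. By analytic continuation, $\alpha_i$ vanishes on all $W$-translates of $\varphi$. Since $W$ is irreducible on $\h$, we get $\varphi=0$, a contradiction.
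\end{proof}

We take a small polydisc $U$ of values of $u$ on which no $f_i$ vanishes, and shrink it finitely many times below. By \eqref{gram}, the map $u\mapsto\varphi(u,\lambda)$ is locally biholomorphic for $\lambda\ne u_i$. So the product over all roots
\[
\Delta(\lambda)=\prod_\beta\beta(\varphi)
\]
is a nonzero polynomial in $\lambda$. We may assume that its leading coefficient has no zero on $U$. We may also assume that its zeros stay in fixed small disjoint discs, each containing at most one $u_i$.

\subsection{The Lax matrix}
Put
\[
M_i=\iota_i\left(\frac1{\sqrt2}\begin{pmatrix}(\lambda-u_i)^{-1/4}&-(\lambda-u_i)^{-1/4}\\(\lambda-u_i)^{1/4}&(\lambda-u_i)^{1/4}\end{pmatrix}\right).
\]
Continuation around $u_i$ replaces $M_i$ by $M_in_i^{-1}$. For $\psi$ as in \eqref{local},
\begin{equation}\label{airy}
\Ad M_i(\psi)=\psi^\perp+b(\lambda)\big(E_i+(\lambda-u_i)F_i\big).
\end{equation}

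\begin{prop}\label{bigcell}
There is a multivalued $G$-valued function $Y_0(u,\lambda)$, algebraic and holomorphic for $\lambda\neq u_1,\dots,u_r$, with the following properties. The $i$th loop replaces $Y_0$ by $Y_0n_i^{-1}$, the function $Y_0M_i^{-1}$ is holomorphic at $u_i$, and $Y_0Y_\infty^{-1}=1+O(\lambda^{-1})$.
\end{prop}
\begin{proof}
The $n_i$ define a flat $G$-bundle with finite monodromy on $\C\setminus\{u_1,\dots,u_r\}$, and the $M_i$ extend it over the points $u_i$. This gives an algebraic family of $G$-bundles on the affine line. Each of them is trivial. Choose a trivialization at one value of $u$, and use its germ at infinity to extend the nearby bundles to $\mathbb P^1$. The trivial bundle on $\mathbb P^1$ is rigid, so these extensions are all trivial. We obtain $Y_0$ with all the stated properties except the last one, and with $Y:=Y_0Y_\infty^{-1}\in G(F)$.

Fix $u$. Formula \eqref{airy}, applied in each of the $l_i$ commuting copies of $SL_2$, shows that
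\begin{equation}\label{poly}
\Ad Y(\wdt\fa_u)\subset\wdt\g[\lambda].
\end{equation}
Let $\langle0|$ be the $\wdt\g[\lambda]$-invariant functional on $V$ with $\langle0\vac=1$, and put $\ell=\langle0|Y$. By \eqref{poly}, $\ell$ is an eigenvector of each element of $\wdt\fa_u$. By \eqref{star}, $\vac$ is an eigenvector of each element of $\wdt\ft^-$.

Now $\wdt\ft=\wdt\fa_u\oplus\wdt\ft^-$, and elements of $\wdt\ft$ commute on $V$ up to scalars. By induction on $k$, the number $\ell(X_1\cdots X_k\vac)$ is therefore a multiple of $\ell(\vac)$ for all $X_1,\dots,X_k\in\wdt\ft$. These vectors span $V$ by Theorem \ref{kp}, and $\ell\ne0$. Hence $\langle0|Y\vac\ne0$.

Take a Birkhoff decomposition $Y=Y_+\lambda^\mu Y_-$, with $Y_+\in G[\lambda]$, $Y_-\in G[[\lambda^{-1}]]$ and $\mu$ in the coroot lattice. For $\mu\ne0$ the vector $\lambda^\mu\vac$ has nonzero weight, and $\langle0|Y\vac$ would vanish. So $\mu=0$. With the normalization $Y_-=1+O(\lambda^{-1})$, the factors are unique and depend algebraically on $Y$ \cite{LS}. It remains to replace $Y_0$ by $Y_+^{-1}Y_0$.
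\end{proof}

We call $L_0=\Ad Y_0(\varphi)\in\g[\lambda]$ the \textbf{Lax matrix}.

\subsection{The Lax operator}
On each of the discs fixed above we define a \textbf{normal form}, with coefficients holomorphic in $\lambda$. If the disc contains no $u_i$, it is
\begin{equation}\label{nf1}
\partial+p,\qquad p\in\h\otimes\Ah,\qquad p=\varphi+\text{positive weights}.
\end{equation}
If the disc contains $u_i$, it is
\begin{equation}\label{nf2}
\partial+p^\perp+E_i+RF_i,\qquad p^\perp\in\ker\alpha_i\otimes\Ah,\qquad R\in\Ah,
\end{equation}
where the terms of weight zero in $p^\perp$ and $R$ are $\varphi^\perp$ and $y_i^2$.

\begin{prop}\label{lax}
There is $q=q_0+q_1+\cdots\in e+\g^f\otimes\Ah$, with $q_0(u)$ algebraic, such that $\cL=\partial+q+\lambda K$ has the following properties.
\begin{enumerate}
\item[(A)] On each disc, a gauge transformation holomorphic in $\lambda$ takes $\cL$ to normal form.
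\item[(B)] At infinity $\cL=Y(\partial+p)Y^{-1}$, where $p\in\Lambda+\ft^-\otimes\Ah$ has the term $\varphi$ in weight zero, and $\log Y$ has degrees $\le-1$.
\end{enumerate}
\end{prop}
\begin{proof}
We first construct an operator $\partial+L$, with $L=L_0+L_1+\cdots$ and $L_k\in\g[\lambda]\otimes\A_k$, which satisfies (A) and (B) with $Y=1+O(\lambda^{-1})$.

In weight zero this is Proposition \ref{bigcell}. On the disc containing $u_i$ we also use \eqref{airy} and conjugate by $b^{-\alpha_i^\vee/2}$, which is possible because $k_i\ne0$. Suppose that (A) and (B) hold up to errors of weight $\ge k$. We remove the errors of weight $k$ in three steps.

\emph{The discs.} Let $S$ be the term of weight zero in the normal form. A gauge transformation $\exp Z$ with $Z$ of weight $k$ changes the error by $[Z,S]$. An error in $\h$, respectively in $\ker\alpha_i+\C F_i$, can be absorbed in the normal form. Call an error removable if it is a sum of terms of these two kinds.

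For \eqref{nf2} we have $sl_2=[S,sl_2]+\C F_i$ at every $\lambda$, so all errors in $\ker\alpha_i\oplus sl_2$ are removable. On the sum of the remaining root spaces, the determinant of $\ad S$ divides $\Delta$, for both normal forms. By Cramer's rule every error divisible by $\Delta$ is removable. By Hermite interpolation we can add to $L$ a polynomial of weight $k$ which makes the errors on all the discs divisible by $\Delta$. Then (A) holds through weight $k$.

\emph{Infinity.} Since $\Delta$ is invertible at infinity, $\g(F)=\ft\oplus[\varphi,\g(F)]$. A gauge transformation of weight $k$ removes the second component of the error. By Lemma \ref{ML} there is $\psi\in\fa_u\otimes\A_k$ which agrees with the first component modulo $\ft^-$. Subtract the polynomial $\Ad Y_0(\psi)$ from $L$. The remaining error lies in $\ft^-\otimes\A_k$ and is absorbed in $p$. On the discs the subtracted term lies in $\h$ or, by \eqref{airy}, in $\ker\alpha_i\oplus sl_2$. It is removable, so (A) is preserved.

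\emph{Normalization.} The previous step multiplied $Y$ on the left by $\exp Z$, with $Z\in\g(F)\otimes\A_k$. Let $Z_+$ be the polynomial part of $Z$. Applying the gauge transformation $\exp(-Z_+)$ to $\partial+L$ restores $Y=1+O(\lambda^{-1})$ through weight $k$. This completes the induction.

Now $L=\Ad Y(p)-Y_xY^{-1}$. By \eqref{star}, $p-\Lambda$ has degrees $\le0$. Also $\Lambda$ has degree $1$, and $\log Y$ has degrees $\le-1$. Hence $L-\Lambda$ has degrees $\le0$. Being a polynomial in $\lambda$, it lies in $\g_{\le0}\otimes\Ah$. Gauge fixing by $\exp(\g_{\le-1}\otimes\Ah)$ gives $q$, and it preserves (A) and (B). In weight zero it is an algebraic operation, so $q_0$ is algebraic.
\end{proof}

Let $\chi:\g\to\h/W$ be the adjoint quotient. By construction
\begin{equation}\label{chi}
\chi(q_0(u)+\lambda K)=\chi(\varphi(u,\lambda)).
\end{equation}
For $\Delta(\lambda)\ne0$ the right side is locally biholomorphic in $u$, so $q_0$ is an embedding. \textbf{We define $N\subset Q$ to be the Zariski closure of $q_0(U)$.} It is irreducible of dimension $r$.

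\section{Dirac reduction}

For $L\in\g\otimes\Ah$ with regular semisimple term of weight zero, put
\[
D_L=\partial+\ad L,\qquad \Omega(L)=J_L^\dagger D_L^{-1}J_L .
\]
The inverse exists. Indeed, $\partial+L$ is locally gauge equivalent to $\partial+p$ with $p\in\h\otimes\Ah$, and $D_p$ acts by $\partial$ on $\h$ and by $\partial+\beta(p)$ on each root space.

\begin{lem}\label{gauge}
Let $\partial+L=Y(\partial+L')Y^{-1}$, and let $\Xi$ be the differential operator $\delta u\mapsto Y^{-1}\delta Y$. Then $\Omega(L)=\Omega(L')+B$, where $B$ is the differential operator
\begin{equation}\label{B}
B=\Xi^\dagger J_{L'}-J_{L'}^\dagger\Xi-\Xi^\dagger D_{L'}\Xi .
\end{equation}
\end{lem}
\begin{proof}
We have $J_L=\Ad Y\circ(J_{L'}-D_{L'}\Xi)$ and $D_L=\Ad Y\circ D_{L'}\circ\Ad Y^{-1}$. Substitute these in $\Omega(L)$ and use $D_{L'}^\dagger=-D_{L'}$.
\end{proof}

Suppose $\Delta(\lambda)\ne0$. The term of weight zero in $P^Q_\lambda$ is the transverse Poisson structure at the regular element $q_0+\lambda K$. Its kernel is spanned by the differentials of the $r$ components of $\chi$. By \eqref{chi} this kernel is complementary to the conormal space of $q_0(U)$. So the Dirac reduction $P_\lambda$ of $P^Q_\lambda$ along $q$ is a local Poisson operator. Its coefficients are rational in $\lambda$, with poles at most at the zeros of $\Delta$. Applying \eqref{dirac} twice, we get
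\begin{equation}\label{PO}
P_\lambda=-\Omega(q+\lambda K)^{-1}.
\end{equation}

By Lemma \ref{gauge}, the term of lowest weight in $\Omega(q+\lambda K)$ is $J_\varphi^\dagger\partial^{-1}J_\varphi$. Then \eqref{gram} gives
\begin{equation}\label{lead}
P_\lambda=\diag\Big(\frac{u_i-\lambda}{f_i}\Big)\partial+\cdots .
\end{equation}
Thus $P_\lambda$ has a dispersionless limit. The same computation applies to $q_0$ in place of $q$, so this limit does not depend on $q_1,q_2,\dots$.

\begin{thm}\label{linear}
The operator $P_\lambda$ is linear in $\lambda$. It is therefore a Poisson pencil $P_2-\lambda P_1$, and its central invariants are $c_i=\bil{\alpha_i^\vee}{\alpha_i^\vee}/48$.
\end{thm}
\begin{proof}
\emph{No poles.} We compute $\Omega$ for the two normal forms. For \eqref{nf1} it is $J^\dagger\Pi^{-1}J$, with $J=J_p$ and $\Pi=\partial$.

For \eqref{nf2}, put $a=\bil{\alpha_i^\vee}{\alpha_i^\vee}$, so that $\bil{E_i}{F_i}=a/2$. Let $D$ be the adjoint action of \eqref{nf2}. For any function $b$,
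\[
D\Big(\tfrac12b_x\alpha_i^\vee+bE_i+(Rb-\tfrac12b_{xx})F_i\Big)=(\cK b)F_i,\qquad \cK=2R\partial+R_x-\tfrac12\partial^3 .
\]
So $\Omega$ is again $J^\dagger\Pi^{-1}J$, where now $J$ is the Fr\'echet derivative of $(p^\perp,R)$ and $\Pi=\diag(\partial,\frac2a\cK)$.

In both cases $J$ is invertible on the whole disc. Indeed, by \eqref{gram} the square of the determinant of its term of weight zero is a nonzero constant times
\[
\prod_j\frac{f_j}{\lambda-u_j},\qquad\text{respectively}\qquad y_i^2\prod_j\frac{f_j}{\lambda-u_j},
\]
and these functions are holomorphic and nonzero on the respective discs. Put $P'=J^{-1}\Pi(J^\dagger)^{-1}$. By (A), Lemma \ref{gauge} and \eqref{PO},
\begin{equation}\label{localP}
P_\lambda=-(1+P'B)^{-1}P' .
\end{equation}
Here $P'$ and $B$ are differential operators holomorphic on the disc, of weights $\ge1$ and $\ge0$. The geometric series therefore converges in the weight filtration, and $P_\lambda$ is holomorphic on the disc. Hence the coefficients of $P_\lambda$ are polynomials in $\lambda$.

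\emph{Growth.} By (B) and Lemma \ref{gauge}, at infinity
\[
\Omega(q+\lambda K)=J_p^\dagger\partial^{-1}J_p+B .
\]
The coefficients of $J_p$ lie in $\ft^-$. The pairing of two elements of $\ft^-$ is $O(\lambda^{-1})$, so the first summand is $O(\lambda^{-1})$. In \eqref{B}, the operators $\Xi$, $J_p$ and $D_p$ have degrees at most $-1$, $0$ and $1$. So $B$ has degrees $\le-1$. Its coefficients are scalar series in $\lambda$, and hence are also $O(\lambda^{-1})$.

Thus $\Omega=\lambda^{-1}(\Omega_0+\Omega_1\lambda^{-1}+\cdots)$. By \eqref{gram}, the term of lowest weight in $\Omega_0$ begins with $\diag(f_i)\partial^{-1}$, so $\Omega_0$ is invertible. Therefore $P_\lambda=O(\lambda)$, and $P_\lambda$ is linear.

\emph{Central invariants.} Take symbols in \eqref{localP} on the disc containing $u_i$. We have $\sigma(\cK)=2\xi(y_i^2-\xi^2/4)$. So $\det\sigma(P_\lambda)$ is $\xi^r(y_i^2-\xi^2/4)$ times an invertible series in $\xi$. The root near $u_i$ is
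\[
\lambda_i=u_i+\frac{\xi^2}{4k_i}+\cdots=u_i+\frac{a}{16f_i}\,\xi^2+\cdots .
\]
Comparison with \eqref{central} gives $c_i=a/48$.
\end{proof}

\section{Algebraic Frobenius manifold}

\begin{prop}\label{frob}
The metric $\eta=\sum_if_i\,du_i^2$ satisfies the conditions of Theorem \ref{egorov} with $d=1-2\theta_1$. The resulting Frobenius manifold is algebraic and has degrees $\theta_1+\theta_j$.
\end{prop}
\begin{proof}
Choose a basis $v_j$ of $\h$ with $wv_j=e^{-2\pi\imn\theta_j}v_j$, and expand
\[
\varphi=\lambda^{\theta_1}v+\sum_jt^j(u)\lambda^{-\theta_j}v_j+(\text{powers below }\lambda^{-1}).
\]
The coefficient of $\lambda^{-1}$ in \eqref{gram} gives $\eta=\sum_{j,k}\bil{v_j}{v_k}\,dt^jdt^k$. So $\eta$ is flat, with flat coordinates $t^j$.

The uniqueness in Lemma \ref{ML} gives
\[
\varphi(u_1+c,\dots,u_r+c,\lambda+c)=\varphi(u,\lambda),\qquad \varphi(cu,c\lambda)=c^{\theta_1}\varphi(u,\lambda).
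\]
The first identity shows that $\sum_j\partial_jf_i=0$ and that $\sum_i\partial_i\varphi=-\partial_\lambda\varphi$. Hence the unit $\sum_i\partial_i$ has constant components in the coordinates $t^j$, and its dual form $\sum_if_i\,du_i$ is closed. The second identity shows that $f_i$ has degree $2\theta_1-1$ and that $t^j$ has degree $\theta_1+\theta_j$.

The functions $t^j$ and $f_i$ are algebraic in $u$. So the third derivatives
\[
\partial_{t^j}\partial_{t^k}\partial_{t^l}\mathbb F=\sum_if_i\,\frac{\partial u_i}{\partial t^j}\frac{\partial u_i}{\partial t^k}\frac{\partial u_i}{\partial t^l}
\]
are algebraic in $t$. The second derivatives, the first derivatives and $\mathbb F$ itself have the positive degrees $2-\theta_j-\theta_k$, $2+\theta_1-\theta_j$ and $2+2\theta_1$. Euler's identity expresses each of them through the derivatives of the next order. Hence $\mathbb F$ is algebraic.
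\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{cyclic}.

By \eqref{lead}, the dispersionless limit of the Dirac reduction to the loop space of $N$ is the flat pencil of the Frobenius structure in Proposition \ref{frob}. Since $\theta_j=\eta_j/(\kappa+1)$, the charge and degrees are as stated. By \eqref{gram} and \eqref{chi}, the inverse of the metric in \eqref{lead} is minus the pullback of the flat metric of $\h/W$ under $q\mapsto\chi(q+\lambda K)$. This description is rational on $N$, so the structure is defined on a Zariski open subset of $N$. It also shows that the components of $\varphi$ are flat coordinates of the pencil, and their monodromy is the one stated. This proves (2).

Part (3) is Theorem \ref{linear}. In the simply laced case, Lemma \ref{anypair} allows any pair $(e,K)$. All central invariants are then $1/24$, and the last assertion follows from \cite{DLZ06,LWZ}.
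\end{proof}

\subsection{The non-regular classes}
We justify the table of the introduction. The numbers $\eta_j$ are read from the characteristic polynomials in \cite{Car}. Let $e$ be a regular nilpotent element of the listed Levi subalgebra, whose Coxeter number is $\kappa+1$, and let $K$ be its lowest root vector. By Kostant's theorem \cite{Kos}, $e+K$ is conjugate to an eigenvector of its Coxeter element, with eigenvalue $\zeta=\exp\frac{2\pi\imn}{\kappa+1}$.

The complement of the Levi subalgebra in $\g$ consists of trivial modules and of copies of the vector module of $D_{a+1}$, the $27$-dimensional modules of $E_6$, a half-spin module of $D_6$, or the $56$-dimensional module of $E_7$. The largest eigenvalues of $h/2$ on these are $a$, $8$, $15/2$ and $27/2$. They are less than $\kappa$, so $e$ has depth $\kappa$ in $\g$.

It remains to see that $v$ is conjugate to a multiple of $e+K$. The multiple is then removed by rescaling $K$.
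\begin{itemize}
\item For $D_r(a_k)$ the eigenline is spanned by $(1,\zeta,\dots,\zeta^{a-1},0,\dots,0)$, which is a Coxeter eigenvector of $D_{a+1}$.
\item For $E_7(a_2)$, $E_7(a_3)$ and $E_8(a_4)$, exactly one fundamental degree of $W$ is divisible by $\kappa+1$. So all $\zeta$-eigenlines of elements of $W$ are conjugate \cite[Theorem 3.4]{Sp}.
\item For $E_8(a_7)$ the element $-w$ lies in the class $E_6+A_2$. So $v$ is a $\zeta^7$-eigenvector of a Coxeter element $c$ of $E_6$. It is then a $\zeta$-eigenvector of $c^7$, which is conjugate to $c$.
\end{itemize}

\subsection{The regular classes}
Suppose that $\g$ is simply laced, $e$ is distinguished and $e+K$ is regular. For a tangent vector $\delta q\in\g^f$ to $Q$ at a point of $N$, the variation of $\varphi$ is the $\h$-component of $\Ad Y_0^{-1}(\delta q)$. This section lies in $\ft^-$, because $\g^f$ has degrees $\le-1$. Its poles are at most of the form $(\lambda-u_i)^{-1/2}\alpha_i^\vee$. By Lemma \ref{ML} it is a linear combination of the $\partial_i\varphi$.

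Hence along $N$ the differentials of all coefficients of $\chi(q+\lambda K)$ span a space of dimension $r$. Equivalently, the kernel of the transverse Poisson pencil does not depend on $\lambda$, for generic $\lambda$. This is the condition that describes the common equilibrium points in \cite{D21}. For subregular $e$ those points form the variety studied in \cite{D11}.

\section{Conclusions and remarks}

Theorem \ref{main} gives the uniform construction asked for in \cite{D11}. Each quasi-Coxeter class in a Weyl group, with each eigenvector of least exponent, has an algebraic Frobenius manifold inside a Slodowy slice, and its flat pencil comes from the classical $W$-algebra of that slice. The non-regular classes are reached by using nilpotent elements of semisimple type which are not distinguished.

The pencil of part (3) is a formal series in the derivatives, constructed near a generic point of $N$. For non-regular $v$ we obtain $N$ by a parametrization, and we have not found explicit equations like those of the subregular case. The non-crystallographic Coxeter groups lie outside the construction, since they have no associated Lie algebra.

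\end{document}
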